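\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\un}{\mathbf{1}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\bf A SHORT PROOF OF THE CODING THEOREM FOR COMPACT REAL TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Duquesne states that a rooted compact real tree carrying a compatible linear order and a compatible finite measure is coded by exactly one minimal height function. We give a short, self-contained proof, with no additional assumption on the tree or the measure. To each point $x$ we attach a closed interval of times. It starts at the mass of the points that precede $x$, and its length is the mass of the descendants of $x$. The height function at time $t$ is the greatest height of a point whose interval contains $t$. Existence and uniqueness both follow from the way these intervals are nested.

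\medskip
\noindent{\it MSC subject classifications}: 54F50, 60B99, 05C05, 06A05.

\medskip
\noindent{\it Key words and phrases}: real tree, height function, linear order, nested intervals.
\end{abstract}

\section{Introduction}

A {\it real tree} is a metric space $(T,d)$ in which any two points $x,y$ are joined by a unique arc $\lgeo x,y\rgeo$, this arc being isometric to $[0,d(x,y)]$. We take $T$ compact, fix a {\it root} $\rho\in T$ and call $|x|=d(\rho,x)$ the {\it height} of $x$. When $x\in\lgeo\rho,y\rgeo$, we say that $x$ is an {\it ancestor} of $y$ and write $x\preceq y$, or $x\prec y$ if moreover $x\neq y$. Two points are {\it comparable} if one is an ancestor of the other. The {\it subtree above} $x$ is
\[
T_x=\{y\in T: x\preceq y\}.
\]
Any two points have a highest common ancestor $x\wedge y$, and
\begin{equation}\label{dist}
d(x,y)=|x|+|y|-2|x\wedge y| .
\end{equation}

Real trees often enter probability theory through a coding function, as in the works of Aldous \cite{Al} and Le Gall \cite{LG} on the Brownian tree. Conversely, Aldous \cite[Theorem 15]{Al} built such a function for continuum trees by random sampling, and Haas and Miermont \cite{HM} applied this construction to fragmentation trees. The general deterministic result is due to Duquesne \cite{Du}, whose setting we now recall.

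Let $\cH_M$ be the set of functions $h:[0,M]\to[0,\infty)$ that are left-continuous, have right limits, and satisfy $h(0)=h(0+)=0$ and $h(t+)\leq h(t)$ for $t<M$. The elements of $\cH=\bigcup_{M\geq0}\cH_M$ are the {\it height functions}. Note that they are upper semicontinuous. For $h\in\cH_M$ and $s\leq t$, put
\[
m_h(s,t)=m_h(t,s)=\inf_{[s,t]}h,\qquad d_h(s,t)=d_h(t,s)=h(s)+h(t)-2m_h(s,t).
\]
Let $(T_h,d_h)$ be the metric quotient of $[0,M]$ by the pseudo-distance $d_h$. The projection $p_h:[0,M]\to T_h$ is left-continuous, because $h$ is. For $x\in T_h$, put
\[
\ell(x)=\inf p_h^{-1}(\{x\}),\qquad r(x)=\inf\{t>\ell(x):p_h(t)\neq x\},
\]
with $\inf\emptyset=M$. The space $T_h$ is given the root $\rho_h=p_h(0)$, the order $x\leq_h y\Leftrightarrow\ell(x)\leq\ell(y)$, and the measure $\mu_h=\lambda\circ p_h^{-1}$, where $\lambda$ is Lebesgue measure. The times of first visit and the remaining times form the sets
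\[
F(h)=\bigcup_{x\in T_h}[\ell(x),r(x)]\qquad\text{and}\qquad S(h)=[0,M]\setminus F(h).
\]
The function $h$ is called {\it minimal} when
\begin{description}
\item[(Min)] $\lambda(S(h))=0$.
\end{description}

A {\it structured tree} $(T,d,\rho,\leq,\mu)$ is a rooted compact real tree together with a linear order and a finite Borel measure. We say that $h$ {\it codes} it if it is equivalent to $(T_h,d_h,\rho_h,\leq_h,\mu_h)$, that is, if some isometry of $T$ onto $T_h$ preserves the root, the order and the measure. The compatibility conditions of \cite{Du} are the following.
\begin{description}
\item[(Or1)] If $x\preceq y$, then $x\leq y$.
\item[(Or2)] If $x\leq y\leq z$, then $\gamma\preceq y$, where $\gamma$ is defined by
$\lgeo\rho,\gamma\rgeo=\lgeo\rho,x\rgeo\cap(\lgeo\rho,y\rgeo\cup\lgeo\rho,z\rgeo)$.
\item[(Mes)] If $x<y$, then $\mu(\{z:x<z<y\})>0$.
\end{description}
For $x\in T$ we set
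\begin{equation}\label{defK}
P_x=\{y\in T:y<x\},\qquad a(x)=\mu(P_x),\qquad K_x=[\,a(x),\,a(x)+\mu(T_x)\,].
\end{equation}
Our purpose is to prove Theorem 1.1 of \cite{Du}, which is the first sentence of the next statement.

\begin{theorem}\label{main}
A structured tree that satisfies {\rm (Or1)}, {\rm (Or2)} and {\rm (Mes)} is coded by one and only one function $h\in\cH$ satisfying {\rm (Min)}. This function is
\begin{equation}\label{formula}
h(t)=\max\{\,|x| : x\in T,\ t\in K_x\,\},\qquad 0\leq t\leq\mu(T).
\end{equation}
\end{theorem}

\begin{example}
Let $T$ consist of a trunk and two branches, each of length $1$, rooted at the foot of the trunk and equipped with the length measure. Then $K_x$ is $[|x|,3]$ on the trunk, $[|x|,2]$ on the first branch and $[|x|+1,3]$ on the second. So $h(t)=t$ on $[0,2]$ and $h(t)=t-1$ on $(2,3]$.
\end{example}

The proof in \cite{Du} inverts the map $x\mapsto\mu(\{y\leq x\})$. It shows that monotone sequences of $T$ converge, describes the limits of the sets $\{y\leq x\}$ along them, and defines the point visited at time $t$ by a case analysis. Lambert and Uribe Bravo \cite[Theorem 1 and the appendix]{LU} gave a second proof of existence, for diffuse measures and with the order reversed, and refer to \cite{Du} for the characterization by (Min). They too invert this map on its range and extend the inverse by monotone limits. Related constructions appear in Lambert \cite{La} for chronological trees of finite length and in Blanc-Renaudie \cite{BR} for looptrees.

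Here we prescribe instead the set $K_x$ of all the times spent in the subtree $T_x$. The point visited at time $t$ is then simply the highest point of a compact set. No inverse has to be extended, and atoms, branching points and jumps need no separate treatment.

Several ingredients are borrowed. That subtrees correspond to nested excursion intervals is classical, and it is the point of view of Bertoin's interval fragmentations \cite{Be}; see also \cite{HM}. From \cite{Du} we take the function $a$, the observation that (Min) forces $\ell=a$, the use of a $\pi$-system to identify the measure, and the idea of covering $S(h)$ by countably many null sets. None of the results of these papers is used in the proof.

Section \ref{sec2} establishes the nesting properties of the intervals $K_x$. Section \ref{sec3} shows that (\ref{formula}) codes the tree, and Section \ref{sec4} deals with (Min) and uniqueness. From now on, the structured tree is fixed, it satisfies (Or1), (Or2) and (Mes), and $M=\mu(T)$.

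\section{Subtrees and their time intervals.}\label{sec2}

We start with two facts that involve neither the order nor the measure.

\begin{lemma}\label{sub}
\begin{itemize}
\item[{\rm (i)}] Each $T_x$ is closed. If $w\prec x$, then $T_w$ is a neighbourhood of $x$.
\item[{\rm (ii)}] The sets $T_x$, together with $\emptyset$, form a $\pi$-system generating the Borel sigma-field of $T$.
\end{itemize}
\end{lemma}

\begin{pf}
By (\ref{dist}), the set $T_x=\{y:|y|=|x|+d(x,y)\}$ is closed, and
\begin{equation}\label{ineq}
|x|-d(x,y)\leq|x\wedge y|\leq|x| .
\end{equation}
If $w\prec x$ and $d(x,y)<|x|-|w|$, then $|x\wedge y|>|w|$, so $y\in T_w$. This proves (i).

Two subtrees that meet are nested, so we have a $\pi$-system. Let $\cA$ be the sigma-field it generates. For $w\preceq x$ we have $\{y:|x\wedge y|\geq|w|\}=T_w$, so $y\mapsto|x\wedge y|$ is $\cA$-measurable. So is $y\mapsto|y|$, because (\ref{ineq}) gives $|y|=\sup_n|y\wedge x_n|$ for any dense sequence $(x_n)$. By (\ref{dist}), $\cA$ contains all balls. As $T$ is separable, (ii) follows.
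\end{pf}

The next lemma contains all that we need from the compatibility conditions.

\begin{lemma}\label{ord}
\begin{itemize}
\item[{\rm (i)}] $T_x$ is an interval of $(T,\leq)$ with least element $x$.
\item[{\rm (ii)}] If $x<y$, there is $w\prec y$ such that $x<w$.
\item[{\rm (iii)}] The sets $P_x$ are Borel, and $a$ is strictly increasing on $(T,\leq)$.
\end{itemize}
\end{lemma}

\begin{pf}
(i) By (Or1), $x$ is the least element of $T_x$. If $x\leq y\leq z$ with $z\in T_x$, then $\gamma=x$ in (Or2), so $y\in T_x$.

(ii) By (Or1), $y$ is not an ancestor of $x$, so we can choose $w$ with $x\wedge y\prec w\prec y$. The interval $T_w$ contains $y$ but not $x$. Hence $x<w$.

(iii) For $x<y$ and $w$ as in (ii), $T_w$ is a neighbourhood of $y$ whose points all exceed $x$. So $\{y:y>x\}$ is open and $P_x$ is Borel. The last assertion follows from (Mes).
\end{pf}

By (i), the set $P_x\cup T_x$ is an initial segment of $(T,\leq)$, and this union is disjoint. Its mass is therefore the right endpoint of $K_x$. In particular $K_x\subset K_\rho=[0,M]$.

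\begin{lemma}\label{nest}
\begin{itemize}
\item[{\rm (i)}] If $x\preceq y$, then $K_y\subset K_x$.
\item[{\rm (ii)}] If $x$ and $y$ are not comparable, then $K_x\cap K_y=\emptyset$.
\item[{\rm (iii)}] If $x\neq\rho$, then $K_x=\bigcap_{w\prec x}K_w$.
\end{itemize}
\end{lemma}

\begin{pf}
(i) We have $a(x)\leq a(y)$. The initial segment $P_x\cup T_x$ contains $T_y$, so it contains $P_y\cup T_y$.

(ii) Say $x<y$, and take $w\prec y$ with $x<w$. Since $y\notin T_x$, we have $w\notin T_x$. So $w$ lies outside the initial segment $P_x\cup T_x$, which is therefore contained in $P_w$. Thus $\max K_x\leq a(w)<a(y)=\min K_y$.

(iii) As $w\prec x$ increases to $x$ along $\lgeo\rho,x\rgeo$, the sets $T_w$ decrease to $T_x$, so $\mu(T_w)\to\mu(T_x)$. By (i), $\bigcap_{w\prec x}K_w$ is then a compact interval that contains $K_x$ and has the same length. The two are equal.
\end{pf}

\section{The tree coded by the intervals.}\label{sec3}

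We first restate the definition of a coding without quotient spaces. An {\it exploration} for $h\in\cH_M$ is a surjection $\phi:[0,M]\to T$ such that
\begin{description}
\item[(E1)] $\phi(0)=\rho$ and $d(\phi(s),\phi(t))=d_h(s,t)$ for all $s,t$;
\item[(E2)] $\phi$ is measurable and $\lambda\circ\phi^{-1}=\mu$;
\item[(E3)] the function $\ell(x)=\inf\phi^{-1}(\{x\})$ is non-decreasing on $(T,\leq)$.
\end{description}
A height function codes the tree if and only if it belongs to $\cH_M$ and has an exploration: the isometry $f:T\to T_h$ and the exploration determine each other through $f\circ\phi=p_h$. We use $f$ to regard $\ell$ and $r$ as functions on $T$.

\begin{lemma}\label{phi}
There is a map $\phi:[0,M]\to T$ such that
\begin{equation}\label{key}
\phi^{-1}(T_x)=K_x,\qquad x\in T.
\end{equation}
Moreover, $a(x)$ is the least element of $\phi^{-1}(\{x\})$ for every $x\in T$.
\end{lemma}

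\begin{pf}
Fix $t\in[0,M]$ and let $A=\{x:t\in K_x\}$, which contains $\rho$. If $x\notin A$, Lemma \ref{nest}(iii) gives $w\prec x$ with $t\notin K_w$. By Lemma \ref{nest}(i), the neighbourhood $T_w$ of $x$ misses $A$. So $A$ is compact. Let $\phi(t)$ be a point of $A$ of greatest height.

Every point of $A$ is comparable with $\phi(t)$ by Lemma \ref{nest}(ii), and is thus an ancestor of $\phi(t)$. Every ancestor of $\phi(t)$ is in $A$ by Lemma \ref{nest}(i). This proves (\ref{key}).

Let $y=\phi(a(x))$. By (\ref{key}), $y\in T_x$ and $a(x)\in K_y$. Thus $x\leq y$ and $a(y)\leq a(x)$, which forces $y=x$. Finally $\phi^{-1}(\{x\})\subset K_x$, so $x$ is not visited before time $a(x)$.
\end{pf}

Set $h(t)=|\phi(t)|$. By (\ref{key}), this is the function (\ref{formula}).

\begin{proposition}\label{exist}
The function $h$ belongs to $\cH_M$, and $\phi$ is an exploration for $h$ with $\ell=a$.
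\end{proposition}

\begin{pf}
By Lemma \ref{phi}, $\phi$ is onto, $\phi(0)=\phi(a(\rho))=\rho$ and $\ell=a$. In particular (E3) holds.

\smallskip
{\it Measure.} By (\ref{key}), $\phi^{-1}(T_x)$ is an interval of length $\mu(T_x)$. Lemma \ref{sub}(ii) gives (E2).

\smallskip
{\it Distance.} Let $s\leq t$ and $w=\phi(s)\wedge\phi(t)$. By (\ref{dist}), (E1) amounts to $m_h(s,t)=|w|$. The interval $K_w$ contains $s$ and $t$, so $h\geq|w|$ on $[s,t]$. If $w=\phi(t)$, we are done. Otherwise let $w\prec z\preceq\phi(t)$. The interval $K_z$ contains $t$ but not $s$, so its left endpoint $a(z)$ lies in $[s,t]$. Hence $m_h(s,t)\leq h(a(z))=|z|$, and we let $z$ tend to $w$.

\smallskip
{\it Regularity.} Fix $\varepsilon>0$ and put $U_x=\{y\in T_x:d(x,y)<\varepsilon\}$. The interiors of these sets cover $T$: the root is interior to $U_\rho$, and any other point $y$ is interior to $U_x$ when $x\prec y$ and $d(x,y)<\varepsilon$. So $T=\bigcup_{x\in N}U_x$ for some finite set $N$, and (\ref{key}) gives
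\[
h_\varepsilon\leq h\leq h_\varepsilon+\varepsilon,\qquad\text{where}\quad h_\varepsilon=\max_{x\in N}\,|x|\,\un_{K_x}.
\]
Thus $h$ is a uniform limit of upper semicontinuous step functions. It therefore has one-sided limits, with $h(t-)\leq h(t)$ and $h(t+)\leq h(t)$. In particular $h(0+)=h(0)=0$.

It remains to check that $h(t-)\geq h(t)$ for $t>0$, and we may assume $\phi(t)\neq\rho$. If $w\prec\phi(t)$, then $a(w)<a(\phi(t))\leq t$ and $[a(w),t]\subset K_w$, so $h(t-)\geq|w|$. Letting $w$ tend to $\phi(t)$ completes the proof.
\end{pf}

\section{Minimality and uniqueness.}\label{sec4}

Let $g\in\cH_M$ be any function that codes the tree, let $\psi$ be an exploration for $g$, and let $\ell$ and $r$ now refer to $\psi$. By (E1) and (\ref{dist}), $\psi$ is left-continuous and
\begin{equation}\label{gpsi}
|\psi(t)|=g(t),\qquad|\psi(s)\wedge\psi(t)|=m_g(s,t).
\end{equation}

\begin{lemma}\label{any}
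For every $x\in T$, we have $\psi(\ell(x))=x$ and $\psi^{-1}(T_x)=[\,\ell(x),\,\ell(x)+\mu(T_x)\,]$.
\end{lemma}

\begin{pf}
Choose $s$ with $\psi(s)=x$. By (\ref{gpsi}), $\psi(t)\in T_x$ if and only if $m_g(s,t)\geq|x|$. So $\psi^{-1}(T_x)$ is the connected component of $s$ in the closed set $\{g\geq|x|\}$. It is thus a compact interval $[\alpha,\beta]$, and its length is $\mu(T_x)$ by (E2).

If $g(\alpha)>|x|$, then $\alpha>0$, and by left-continuity the component would extend to the left of $\alpha$. So $\psi(\alpha)$ is a point of $T_x$ of height $|x|$. Hence $\psi(\alpha)=x$ and $\alpha=\ell(x)$.
\end{pf}

\begin{lemma}\label{min}
The set $S(g)$ is Borel, and $g$ satisfies {\rm (Min)} if and only if $\ell=a$.
\end{lemma}

\begin{pf}
For $y\in T$, consider the Borel set $B_y=\{t\geq\ell(y):\psi(t)<y\}$. If $t<\ell(y)$, then $\ell(\psi(t))<\ell(y)$, so $\psi(t)<y$ by (E3). Thus $\psi^{-1}(P_y)$ is the disjoint union of $[0,\ell(y))$ and $B_y$, and (E2) gives
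\[
a(y)=\ell(y)+\lambda(B_y).
\]
Both assertions therefore follow once we show that
\begin{equation}\label{cover}
\bigcup_{y\in T}B_y\ \subset\ S(g)\ \subset\bigcup_{q\in\mathbb{Q}\cap[0,M]}B_{\psi(q)} .
\end{equation}

By Lemma \ref{any} and left-continuity, $\psi$ equals $y$ throughout $[\ell(y),r(y)]$, for every $y$. So, for a time $t$ and $x=\psi(t)$, we have $t\in S(g)$ if and only if $\psi$ is not constant on $[\ell(x),t]$.

If $t\in B_y$, then $x<y$, so $\ell(y)\in[\ell(x),t]$. As $\psi(\ell(y))=y\neq x$, we get $t\in S(g)$.

If $t\in S(g)$, there is $q\in(\ell(x),t)$ such that $y=\psi(q)$ differs from $x$. By left-continuity we may take $q$ rational. Since $\psi^{-1}(T_x)$ is an interval, $y\in T_x$, and so $x<y$. Moreover $\ell(y)\leq q<t$, whence $t\in B_y$. This proves (\ref{cover}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Proposition \ref{exist}, the function $h$ in (\ref{formula}) codes the tree with $\ell=a$. By Lemma \ref{min}, it satisfies (Min).

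Suppose that $g$ codes the tree and satisfies (Min). Lemma \ref{min} gives $\ell=a$, and Lemma \ref{any} then gives $\psi^{-1}(T_x)=K_x$ for all $x$. Hence, for every $t\in[0,M]$,
\[
g(t)=|\psi(t)|=\max\{|x|:\psi(t)\in T_x\}=\max\{|x|:t\in K_x\}=h(t),
\]
which is the uniqueness assertion.
\end{pf}

\end{document}
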